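\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{exam}{Example}

\renewcommand{\Pr}{\operatorname{\mathbb P}}
\renewcommand{\hat}{\widehat}
\renewcommand{\phi}{\varphi}
\newcommand{\ROC}{\mathsf{ROC}}
\newcommand{\ROCML}{\hat{\ROC}_{\mathrm{ML}}}
\newcommand{\levy}{L\'{e}vy}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{A Short Proof of the Form and Consistency of the Maximum Likelihood Estimator of an Optimal ROC Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hajek and Kang identified the maximum likelihood estimator of the optimal receiver operating characteristic (ROC) curve based on samples of the likelihood ratio, and showed that it converges almost surely in the \levy\ metric. A shorter proof of this theorem is given, with no added assumptions. The form of the estimator is obtained from the inequality of arithmetic and geometric means. Uniqueness and consistency are obtained from one total variation inequality, proved in a few lines, together with the strong law of large numbers. The argument requires neither continuity of the estimator nor prior control of its Lagrange multiplier. It also covers a boundary case in which the continuity statement used in the original proof fails. As a complement, a finite sample size bound is derived for the estimator when both hypotheses have positive prior probability.
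\end{abstract}

\section{Introduction}

Suppose the likelihood ratio $R$ of a binary hypothesis testing problem (BHT) can be sampled, but its distributions $F_0$ and $F_1$ under the hypotheses $H_0$ and $H_1$ are unknown. The optimal receiver operating characteristic (ROC) curve is to be estimated from independent samples $R_1,\dots,R_n$. Since $dF_1(r)=r\,dF_0(r)$, every sample carries information about both distributions. Hajek and Kang \cite{HK} posed this problem. Their main theorem says that the maximum likelihood (ML) estimator is unique, is given by an explicit reweighting of the samples, and is strongly consistent \cite[Proposition~3, Corollaries~1 and~2]{HK}. The purpose of this paper is to prove that theorem more simply.

The proof in \cite{HK} reduces the likelihood maximization to a convex program and solves the Karush--Kuhn--Tucker conditions. It then extends the estimator to a mapping $\M$ on all distributions and studies the continuity of $\M$. Most of the work, five lemmas with a division into three cases, goes into showing that a Lagrange multiplier converges. That convergence is then carried through the integrals defining $\M$. We know of no later simplification.

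Here the ML estimator is instead compared with the reweighting of the \emph{same} samples that uses the true prior probabilities. The latter is an average of independent terms, so the law of large numbers applies to it. The ML estimator satisfies a certain mean zero constraint exactly, and the average satisfies it in the limit. Lemma~\ref{lem:compare} bounds the total variation distance between the two in terms of the violation of this one constraint, whatever the value of the multiplier. Consistency follows at once, and convergence of the multiplier becomes a one-line consequence. The same lemma gives uniqueness.

Several ingredients are borrowed. We describe a BHT by its Blackwell measure \cite{Blackwell,GR}, a description mentioned in the conclusions of \cite{HK}. The problem then becomes one of maximizing a likelihood under a constraint on the mean, and the weights are those of Owen's empirical likelihood \cite{Owen}. The extra atom at an endpoint in Lemma~\ref{lem:exist} is familiar from the duality of Honda and Takemura \cite{HT}; see also \cite{GS,Ming}. Reweighting a pooled sample is standard for biased sampling models \cite{Vardi}, and reweighting with the true prior underlies the split estimator of \cite{HK}. No theorem from these papers is assumed below.

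What appears to be new is Lemma~\ref{lem:compare} and the consistency proof based on it, along with two complements. The first is that $\M$ is not everywhere continuous for the Kolmogorov--Smirnov (KS) metric on $F_0$ and $F_1$, contrary to one assertion of \cite[Proposition~4(ii)]{HK}. We give a counterexample and prove a corrected statement. The consistency theorem itself is true exactly as stated in \cite{HK}. The second is a finite sample size bound for the ML estimator, which was left open in \cite{HK}.

Section~\ref{sec:prelim} sets the notation. Section~\ref{sec:ml} presents the main theorem, as Propositions~\ref{prop:ml} and~\ref{prop:consistency}. Section~\ref{sec:more} contains the two complements, on which the main theorem does not depend, and Section~\ref{sec:concl} concludes. The complete proof of the main theorem is in Appendices~\ref{app:prelim} and~\ref{app:ml}.

\section{Preliminaries About Likelihood Ratio Distributions}
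\label{sec:prelim}

All measures are Borel measures on $[0,\infty]$. One letter denotes both a probability distribution and its cumulative distribution function, so $F(\tau)=F([0,\tau])$ and $F^c=1-F$. We write $f\mu$ for the measure with density $f$ with respect to $\mu$, and $\|\cdot\|$ for the total variation norm, so that $\|f\mu\|=\int|f|\,d\mu$ if $\mu\ge0$.

\subsection{ROC curves and two metrics}

A BHT is identified with the pair $(F_0,F_1)$ of distributions of its likelihood ratio. These are the pairs of probability distributions such that
\begin{equation}\label{eq:bht}
dF_1(r)=r\,dF_0(r)\ \text{ on }[0,\infty),\qquad F_0(\{\infty\})=0.
\end{equation}
For $p\ge0$, $\ROC(p)$ is the largest detection probability of a randomized test with false alarm probability at most $p$. In particular, $\ROC(p)=1$ for $p\ge1$. By the Neyman--Pearson lemma, for $p\in[0,1]$ the maximum is attained, with false alarm probability exactly $p$, by a \emph{threshold test}. Such a test decides $H_1$ if $R>\tau$, decides $H_0$ if $R<\tau$, and randomizes if $R=\tau$, for some $\tau\in[0,\infty]$.

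The \levy\ distance $L(A,B)$ between two ROC curves is the infimum of the $\epsilon>0$ such that
\[
A(p)\le B(p+\epsilon)+\epsilon\quad\text{and}\quad B(p)\le A(p+\epsilon)+\epsilon\qquad\text{for all }p\in[0,1].
\]
The KS distance is $d_{KS}(F,G)=\sup_\tau|F(\tau)-G(\tau)|$. The next lemma records two routine facts, versions of which are also used in \cite{HK}. The first is the usual step in the proof of the Glivenko--Cantelli theorem.

\begin{lemma}\label{lem:metrics}
(a) Given a distribution $F$ and $\epsilon>0$, there is a finite partition $\mathcal J$ of $[0,\infty]$ into points and open intervals such that $d_{KS}(F,G)\le\epsilon+\sum_{J\in\mathcal J}|F(J)-G(J)|$ for every distribution $G$.

(b) If BHTs $(F_0,F_1)$ and $(G_0,G_1)$ have ROC curves $A$ and $B$, then $L(A,B)\le\max_k d_{KS}(F_k,G_k)$.
\end{lemma}

\subsection{The centered measure of a BHT}

Throughout the paper, $x$ denotes the function
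\[
x(r)=\frac{r-1}{r+1},\qquad x(\infty)=1,
\]
which is an increasing bijection from $[0,\infty]$ to $[-1,1]$. Call $\mu$ \emph{centered} if it is a probability measure with $\int x\,d\mu=0$. Condition \eqref{eq:bht} can be written as $(1-x)F_1=(1+x)F_0$. With $\mu=(F_0+F_1)/2$, it becomes
\begin{equation}\label{eq:centered}
F_0=(1-x)\mu,\qquad F_1=(1+x)\mu .
\end{equation}
Thus \eqref{eq:centered} is a one-to-one correspondence between BHTs and centered measures. If $H_1$ has prior probability $\alpha$, the distribution of a sample is
\begin{equation}\label{eq:mixture}
(1-\alpha)F_0+\alpha F_1=(1+tx)\mu,\qquad t=2\alpha-1\in[-1,1].
\end{equation}

\section{The ML Estimator and Its Consistency}
\label{sec:ml}

\subsection{Recovering a BHT from a mixture}

The following inequality is the main tool. The measures in it need not be centered or normalized.

\begin{lemma}[Comparison]\label{lem:compare}
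If $\mu$ and $\nu$ are finite nonnegative measures and $(1+sx)\mu=(1+tx)\nu$ for some $s,t\in[-1,1]$, then
\[
\|\mu-\nu\|^2\le\|\mu+\nu\|\,\left|\int x\,d(\mu-\nu)\right|.
\]
\end{lemma}

If both measures are centered, the right-hand side is zero. So a distribution is a mixture \eqref{eq:mixture} for at most one BHT. The next lemma shows that there always is one. For a distribution $G$, let
\[
\phi_G(\lambda)=\int_{[0,\infty)}\frac{dG(r)}{1-\lambda+\lambda r},\qquad
\beta(G)=\max\{\lambda\in[0,1]:\phi_G(\lambda)\le1\},
\]
with the convention $1/0=\infty$.

\begin{lemma}[Existence]\label{lem:exist}
The maximum $\beta(G)$ exists, and for $t=2\beta(G)-1$ there is a centered $\mu$ with $G=(1+tx)\mu$.
\end{lemma}

Let $\M(G)=(G_0,G_1)$ be the BHT with this centered measure. Since $G=(1-\beta)G_0+\beta G_1$ for $\beta=\beta(G)$, condition \eqref{eq:bht} gives, for $\tau\in[0,\infty)$,
\begin{equation}\label{eq:M}
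G_0^c(\tau)=\int_{(\tau,\infty)}\frac{dG(r)}{1-\beta+\beta r},\qquad
G_1(\tau)=\int_{(0,\tau]}\frac{r\,dG(r)}{1-\beta+\beta r}.
\end{equation}
Hence $\M$ is the mapping introduced in \cite{HK}.

\subsection{Form of the ML estimator}

Let $I_1,\dots,I_n\in\{0,1\}$ be given labels, and let $R_1,\dots,R_n$ be independent, with $R_i$ drawn from $F_{I_i}$. As holds with probability one, we take $R_i<\infty$ if $I_i=0$ and $R_i>0$ if $I_i=1$. An ML estimator is a BHT that maximizes $\prod_i F_{I_i}(\{R_i\})$, and $\ROCML$ denotes its ROC curve. Let $\hat F$ be the empirical distribution of all $n$ samples, and let $\lambda_n=\beta(\hat F)$.

\begin{prop}\label{prop:ml}
The ML estimator $(\hat F_0,\hat F_1)$ exists, is unique, and equals $\M(\hat F)$. That is, for $\tau\in[0,\infty)$,
\[
\hat F_0^c(\tau)=\frac1n\sum_{i:\,\tau<R_i<\infty}\frac1{1-\lambda_n+\lambda_nR_i},\qquad
\hat F_1(\tau)=\frac1n\sum_{i:\,0<R_i\le\tau}\frac{R_i}{1-\lambda_n+\lambda_nR_i}.
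\]
\end{prop}

\begin{remark}
The three cases listed in \cite[Proposition~3]{HK} can be read off as follows. If every $R_i$ is $1$, the formulas do not depend on $\lambda_n$. Otherwise, for $G=\hat F$, the function $S$ in the proof of Lemma~\ref{lem:exist} decreases strictly from $S(-1)=\frac1{2n}\sum_i(R_i-1)$ to $S(1)=\frac1{2n}\sum_i(1-1/R_i)$. So $\lambda_n=0$ if $\frac1n\sum_iR_i\le1$, and $\lambda_n=1$ if $\frac1n\sum_i1/R_i\le1$. In the remaining case $\lambda_n$ is the only root of $\phi_{\hat F}(\lambda)=1$ in $(0,1)$.
\end{remark}

\subsection{Consistency of the ML estimator}

The estimator does not use the labels. As in \cite{HK}, consistency is stated for samples from a mixture.

\begin{prop}\label{prop:consistency}
Let $(F_0,F_1)$ be any BHT, with curve $\ROC$, and let $\alpha\in[0,1]$. Let $R_1,R_2,\dots$ be independent with distribution $F=(1-\alpha)F_0+\alpha F_1$. Then, almost surely (a.s.) as $n\to\infty$,
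\[
L(\ROCML,\ROC)\to0\qquad\text{and}\qquad d_{KS}(\hat F_k,F_k)\to0\quad\text{for }k=0,1.
\]
If $F(\{1\})\ne1$, then also $\lambda_n\to\alpha$ a.s.
\end{prop}

\begin{remark}
The proof shows more, namely that $\int f\,d\hat F_k\to\int f\,dF_k$ a.s.\ for each bounded Borel function $f$. It also applies to deterministic labels with $\frac1n\sum_{i\le n}I_i\to\alpha\in(0,1)$, by using the strong law separately for the samples with each label.
\end{remark}

\section{Continuity of $\M$ and a Finite Sample Size Bound}
\label{sec:more}

The proof of Proposition~\ref{prop:consistency} makes no use of continuity of $\M$. In fact, its conclusion about $d_{KS}$ cannot always be obtained that way.

\begin{exam}\label{ex}
Let $\delta_r$ be the unit mass at $r$. Take $F_0=\frac12(\delta_0+\delta_2)$, $F_1=\delta_2$, and $\alpha=1$, so that $F=\delta_2$. For $0<\epsilon<1$, let $a=2\epsilon/(1+\epsilon)$ and
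\[
G_0=\tfrac{1+\epsilon}2\,\delta_a+\tfrac{1-\epsilon}2\,\delta_2,\qquad
G=G_1=\epsilon\,\delta_a+(1-\epsilon)\,\delta_2 .
\]
Both pairs satisfy \eqref{eq:bht}, so $\M(F)=(F_0,F_1)$ and $\M(G)=(G_0,G_1)$. We have $d_{KS}(F,G)=\epsilon$, but $F_0(0)-G_0(0)=\frac12$ for every $\epsilon$. (The argument in \cite{HK} treats only thresholds $\tau>0$.)
\end{exam}

The trouble comes from an atom that is never sampled. Apart from such atoms, all of \cite[Proposition~4(ii)]{HK} holds, and it follows from Lemma~\ref{lem:compare} by compactness. Write $\ROC_G$ for the ROC curve of $\M(G)$.

\begin{prop}\label{prop:continuity}
Suppose $d_{KS}(G_n,F)\to0$, and let $\M(G_n)=(G_{0,n},G_{1,n})$ and $\M(F)=(F_0,F_1)$. Then $L(\ROC_{G_n},\ROC_F)\to0$. If $F(\{1\})\neq1$, then $\beta(G_n)\to\beta(F)$. If every atom of $F_k$ is an atom of $F$, then $d_{KS}(G_{k,n},F_k)\to0$.
\end{prop}

The condition on atoms fails only if $k=0$, $\beta(F)=1$ and $F_0(\{0\})>0$, or if $k=1$, $\beta(F)=0$ and $F_1(\{\infty\})>0$.

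It is shown in \cite[Example~1]{HK} that $G\mapsto\ROC_G$ is not Lipschitz continuous near a mixture with $\alpha=0$. The next proposition confines this behavior to $\alpha\in\{0,1\}$.

\begin{prop}\label{prop:finite}
In the setting of Proposition~\ref{prop:consistency}, suppose $0<\alpha<1$. For every distribution $G$,
\begin{equation}\label{eq:lip}
L(\ROC_G,\ROC)\le\frac{d_{KS}(G,F)}{2\alpha(1-\alpha)}.
\end{equation}
Consequently, for all $n\ge1$ and $\epsilon>0$,
\begin{equation}\label{eq:tail}
\Pr\{L(\ROCML,\ROC)\ge\epsilon\}\le2\exp\left(-8n\alpha^2(1-\alpha)^2\epsilon^2\right).
\end{equation}
\end{prop}

\begin{remark}
For $\alpha=\frac12$, \eqref{eq:tail} equals the bound obtained in \cite{HK} for the split and fused estimators. For other $\alpha$ it is weaker than their bounds. Those two estimators require knowledge of $\alpha$, and the ML estimator does not.
\end{remark}

\section{Conclusions and Open Questions}
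\label{sec:concl}

The ML estimator is the only BHT having the empirical distribution as a mixture. Its distance from an ordinary sample average is controlled by one linear constraint, and so it is consistent. The bound \eqref{eq:tail} degenerates as $\alpha$ approaches $0$ or $1$, although the simulations in \cite{HK} show little loss of accuracy for unbalanced samples. We do not know whether a bound $2e^{-cn\epsilon^2}$ holds with $c>0$ independent of $\alpha$ and of the BHT. Another question is whether Lemma~\ref{lem:compare} has a useful counterpart for more than two hypotheses.

\appendices

\section{Proof for Section~\ref{sec:prelim} -- Preliminaries}
\label{app:prelim}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:metrics}]
(a) Take as points $0$, $\infty$, and the quantiles $\min\{\tau:F(\tau)\ge j\epsilon\}$ for integers $1\le j\le1/\epsilon$. The open intervals between them have $F$-mass at most $\epsilon$. So each set $[0,\tau]$ lies between two unions of cells whose $F$-masses differ by at most $\epsilon$. On any union of cells, $F$ and $G$ differ by at most $\sum_J|F(J)-G(J)|$.

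(b) Let $\epsilon=\max_kd_{KS}(F_k,G_k)$. Under $F_k$, a threshold test decides $H_1$ with a probability that is a fixed convex combination of $1-F_k(\tau)$ and $1-F_k(\tau-)$. So the threshold test attaining $(p,A(p))$ has, for $(G_0,G_1)$, false alarm probability at most $p+\epsilon$ and detection probability at least $A(p)-\epsilon$. Hence $A(p)\le B(p+\epsilon)+\epsilon$, and the same holds with $A$ and $B$ exchanged.
\end{IEEEproof}

\section{Proofs for Section~\ref{sec:ml} -- The ML Estimator}
\label{app:ml}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:compare}]
If $s=t$, then $\mu-\nu$ is carried by the set $\{1+tx=0\}$, which is empty or is a single point with $|x|=1$. So $\|\mu-\nu\|=|\int x\,d(\mu-\nu)|$, which suffices because $\|\mu-\nu\|\le\|\mu+\nu\|$.

Otherwise we may assume $s<t$. Let $\rho=\mu+\nu$ and write $\mu-\nu=\theta\rho$. The hypothesis says that $(1+sx)(1+\theta)=(1+tx)(1-\theta)$, or
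\[
(t-s)\,x=\big(2+(s+t)x\big)\,\theta\qquad\rho\text{-a.e.}
\]
Multiply by $\theta$ and use $2+(s+t)x\ge2-|s+t|\ge t-s>0$ to get $x\theta\ge\theta^2$. By the Cauchy--Schwarz inequality,
\[
\|\mu-\nu\|^2\le\|\rho\|\int\theta^2\,d\rho\le\|\rho\|\int x\theta\,d\rho=\|\mu+\nu\|\int x\,d(\mu-\nu),
\]
as required.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:exist}]
For $u\in[-1,1]$ let
\[
S(u)=\int\frac{x}{1+ux}\,dG\in[-\infty,\infty].
\]
The integrand is bounded when $|u|<1$, and it is nonincreasing and continuous in $u$ as an extended real function. So $S$ is nonincreasing and, by monotone convergence, continuous. For $\lambda>0$ and $u=2\lambda-1$,
\[
\frac1{1-\lambda+\lambda r}=1-\frac{2\lambda x}{1+ux},\qquad\text{so}\qquad\phi_G(\lambda)=1-2\lambda S(u).
\]
Also $\phi_G(0)\le1$. Hence $\beta(G)$ exists, and $t$ is the largest $u$ with $S(u)\ge0$, or is $-1$ if there is no such $u$.

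Put $m=S(t)$. Then $m=0$ if $|t|<1$, while $0\le m\le S(0)$ if $t=1$, and $S(0)\le m\le0$ if $t=-1$. In particular $m$ is finite, so $\frac1{1+tx}=1-\frac{tx}{1+tx}$ is $G$-integrable. Let $\mu$ be $\frac1{1+tx}G$ plus an atom of mass $|m|$ at the point where $x=-t$. Then
\[
\int x\,d\mu=m-t|m|=0,
\]
and $(1+tx)\mu=G$ because $(1-t^2)|m|=0$. Taking total masses in $(1+tx)\mu=G$ gives $\|\mu\|=1$.
\end{IEEEproof}

In the next two proofs, $t_n=2\lambda_n-1$, and $\mu_n$ is the centered measure with $\hat F=(1+t_nx)\mu_n$.

\begin{IEEEproof}[Proof of Proposition~\ref{prop:ml}]
For a candidate BHT with centered measure $\mu$, let $Q$ be the probability measure $(1+t_nx)\mu$. Since $\hat F$ has an atom at $R_i$, we have $1+t_nx(R_i)>0$. So by \eqref{eq:centered},
\[
F_{I_i}(\{R_i\})=\frac{1+(2I_i-1)\,x(R_i)}{1+t_n\,x(R_i)}\;Q(\{R_i\}).
\]
The fraction is positive and does not depend on $\mu$, so the task is to maximize $\prod_iQ(\{R_i\})$. By the inequality of arithmetic and geometric means,
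\[
\left(\prod_{i=1}^n\frac{Q(\{R_i\})}{\hat F(\{R_i\})}\right)^{1/n}
\le\frac1n\sum_{i=1}^n\frac{Q(\{R_i\})}{\hat F(\{R_i\})}=Q(\{R_1,\dots,R_n\})\le1,
\]
with equality throughout if and only if $Q=\hat F$. This holds for $\mu=\mu_n$ and, by Lemma~\ref{lem:compare}, for no other centered $\mu$. The formulas are \eqref{eq:M} with $G=\hat F$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:consistency}]
Write $F=(1+tx)\mu$ as in \eqref{eq:mixture}, and let $Z=\{1+tx=0\}$. Since $F(Z)=0$, a.s.\ no sample lies in $Z$, and we can define the finite measure
\[
\nu_n=\frac1{1+tx}\,\hat F+\mathbf 1_Z\,\mu .
\]
If $f$ is a bounded Borel function, then $f/(1+tx)$ is $F$-integrable with integral $\int_{Z^c}f\,d\mu$. So the strong law of large numbers gives $\int f\,d\nu_n\to\int f\,d\mu$ a.s. In particular, $\|\nu_n\|\to1$ and $\int x\,d\nu_n\to0$ a.s. Since $(1+t_nx)\mu_n=\hat F=(1+tx)\nu_n$, Lemma~\ref{lem:compare} gives
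\[
\|\mu_n-\nu_n\|^2\le(1+\|\nu_n\|)\left|\int x\,d\nu_n\right|\to0\quad\text{a.s.}
\]
Therefore, for each bounded Borel function $f$,
\begin{equation}\label{eq:all_f}
\int f\,d\mu_n\to\int f\,d\mu\quad\text{a.s.}
\end{equation}

Taking $f=(1\pm x)\mathbf 1_J$ shows that $\hat F_k(J)\to F_k(J)$ a.s.\ for each point or interval $J$. Lemma~\ref{lem:metrics}(a), applied with $\epsilon=1,\frac12,\frac13,\dots$, gives $d_{KS}(\hat F_k,F_k)\to0$ a.s., and Lemma~\ref{lem:metrics}(b) gives $L(\ROCML,\ROC)\to0$ a.s. Finally,
\[
t_n\int x^2\,d\mu_n=\int x\,d\hat F\to\int x\,dF=t\int x^2\,d\mu\quad\text{a.s.}
\]
If $F(\{1\})\ne1$ then $\int x^2\,d\mu>0$, and \eqref{eq:all_f} with $f=x^2$ gives $t_n\to t$, that is, $\lambda_n\to\alpha$ a.s.
\end{IEEEproof}

\section{Proofs for Section~\ref{sec:more} -- Continuity and the Finite Sample Size Bound}

Both proofs use the following lemma. It is one half of the Legendre transform formula for the \levy\ distance in \cite{HK}, written in the variable $x$.

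\begin{lemma}\label{lem:hinge}
If the BHTs with centered measures $\mu$ and $\nu$ have ROC curves $A$ and $B$, then
\[
L(A,B)\le\sup_{c\in[-1,1]}\left|\int(x-c)_+\,d(\nu-\mu)\right|.
\]
\end{lemma}

\begin{IEEEproof}
Suppose a test decides $H_1$ with probability $\psi(r)$, and has false alarm probability $p$ and detection probability $q$ for the BHT $\mu$. By \eqref{eq:centered},
\[
\tfrac{1-c}2\,q-\tfrac{1+c}2\,p=\int(x-c)\,\psi\,d\mu\le\int(x-c)_+\,d\mu,
\]
with equality for a threshold test with $x(\tau)=c$. The same holds for $\nu$. Now suppose $B(p)>A(p+\epsilon)+\epsilon$, which forces $p+\epsilon<1$. Let $c=x(\tau)$ for a threshold test attaining $(p+\epsilon,A(p+\epsilon))$. Then
\[
\int(x-c)_+\,d\nu\ge\tfrac{1-c}2B(p)-\tfrac{1+c}2p
\ge\tfrac{1-c}2A(p+\epsilon)-\tfrac{1+c}2(p+\epsilon)+\epsilon=\int(x-c)_+\,d\mu+\epsilon .
\]
So $\epsilon$ is at most the supremum in the lemma. The same holds with $A$ and $B$ exchanged.
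\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:continuity}]
Write $G_n=(1+t_nx)\mu_n$ and $F=(1+tx)\mu$ as in Lemma~\ref{lem:exist}. The centered measures on $[0,\infty]$ form a weakly compact set, and $G_n\to F$ weakly. Any subsequential limit $(\nu,s)$ of $(\mu_n,t_n)$ satisfies $(1+sx)\nu=F$. So $\nu=\mu$ by Lemma~\ref{lem:compare}, and then $(s-t)x\mu=0$. Hence $\mu_n\to\mu$ weakly, and $t_n\to t$ unless $F(\{1\})=1$. The functions $c\mapsto\int(x-c)_+\,d\mu_n$ are $1$-Lipschitz and converge pointwise, so they converge uniformly on $[-1,1]$. Lemma~\ref{lem:hinge} gives $L(\ROC_{G_n},\ROC_F)\to0$.

At an atom $r$ of $F$ we have $G_n(\{r\})\to F(\{r\})$ and $1+t_nx(r)\to1+tx(r)>0$. (If $F(\{1\})=1$, then $x(r)=0$.) So $\mu_n(\{r\})\to\mu(\{r\})$. If every atom of $F_k$ is an atom of $F$, it follows that $\liminf_nG_{k,n}(J)\ge F_k(J)$ whenever $J$ is a point. The same holds for open intervals $J$ by weak convergence. The masses of the cells of a partition sum to one, so $G_{k,n}(J)\to F_k(J)$ for every cell of the partition for $F_k$ in Lemma~\ref{lem:metrics}(a). Hence $d_{KS}(G_{k,n},F_k)\to0$.
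\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:finite}]
Write $F=(1+tx)\mu$ and $G=(1+sx)\nu$, with $\mu,\nu$ centered and $t=2\alpha-1\in(-1,1)$. By Lemma~\ref{lem:hinge}, it is enough to bound $|\int g\,d(\nu-\mu)|$ for $g=(x-c)_+$. This integral is unchanged if $g$ is replaced by $(c-x)_+$. So, by the reflection $x\mapsto-x$, which exchanges the hypotheses, we may assume $c\ge0$.

Then $0\le xg\le x^2$, so there is a $\kappa\in[0,1]$ such that the function
\[
h_\kappa=\frac{g-\kappa x}{1+tx}
\]
satisfies $\int xh_\kappa\,d\nu=0$. Hence $\int h_\kappa\,dG=\int(1+tx)h_\kappa\,d\nu=\int g\,d\nu$. Also $\int h_\kappa\,dF=\int g\,d\mu$. Regarding $h_\kappa$ as a function of $x$ and integrating by parts,
\[
\left|\int g\,d(\nu-\mu)\right|=\left|\int h_\kappa\,d(G-F)\right|\le V(\kappa)\,d_{KS}(G,F),\qquad
V(\kappa)=\int_{-1}^1|h_\kappa'(x)|\,dx .
\]
The function $h_0$ is nondecreasing, so $V(0)=\frac{1-c}{1+t}\le\frac2{1-t^2}$. The function $h_1=-\min\{x,c\}/(1+tx)$ satisfies $|h_1'|\le(1+tx)^{-2}$, so $V(1)\le\frac2{1-t^2}$. Since $V$ is convex, $V(\kappa)\le\frac2{1-t^2}=\frac1{2\alpha(1-\alpha)}$, which proves \eqref{eq:lip}.

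For \eqref{eq:tail}, take $G=\hat F$ and apply the Dvoretzky--Kiefer--Wolfowitz inequality with Massart's constant \cite{Massart}, namely $\Pr\{d_{KS}(\hat F,F)\ge\eta\}\le2e^{-2n\eta^2}$ for $\eta>0$, with $\eta=2\alpha(1-\alpha)\epsilon$.
\end{IEEEproof}

\end{document}
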